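# Full abstraction for must-termination and fair termination in concurrent Algol

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ghica–Murawski game model of Idealized Concurrent Algol is fully abstract for may-termination, an observation that ignores the risk of deadlock and divergence. We give fully abstract trace models, at all types and with full recursion, for must-termination and for termination under fair scheduling. For must-termination, a term denotes the plays at which it can stop, together with those from which its environment cannot force completion. For fair termination, its fair traces must also be closed in the Gandy–Harrington topology. In both cases, contexts that run a term once are as discriminating as contexts that copy it without bound. We also characterise the definable sets of fair traces, and show that no adequate compositional model containing all first-order functions is fully abstract for fair termination.

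## 1. Introduction

Castellan, Clairambault and Winskel [1] characterise must-testing of concurrent strategies by inclusion of the traces of stopping configurations. They leave open the treatment of recursion, tests that copy, and axioms for stopping configurations. Behind these lies a basic question: when can one higher-order concurrent program replace another without introducing deadlock or divergence?

Their theorem does not answer it, because program contexts differ from their tests in three ways. A context can run its argument infinitely often. It is computable. It cannot succeed unless its argument also finishes. We answer the question for Idealized Concurrent Algol (ICA), the standard language of game semantics for shared-memory concurrency.

**Best previous results.**

- *Higher-order concurrency, may-termination.* Ghica and Murawski [2] proved full abstraction for ICA in 2004. The causal model of [3] and the recent call-by-value trace semantics of [4] also concern may-termination.
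- *Sequential languages, must-termination.* Full abstraction is due to Harmer and McCusker [5] for finite nondeterminism, with an explicit characterisation by Murawski [6], and to Gowers and Laird [7] for countable nondeterminism.
- *First-order concurrency.* Must-testing is characterised for process calculi [8, 9, 10]. Brookes proved full abstraction, including fairness, for a shared-variable language without procedures [11]. His fair model with procedures [12] has no full abstraction theorem at higher types.
- *Higher-order concurrency beyond may-termination.* There are sound models [13] and sound logics [14].

To my knowledge, no fully abstract model of ICA was known for either must-termination or fair termination.

**New results.** Theorem 1 gives both models and shows that copying adds no testing power. Theorem 2 axiomatises the definable sets of fair traces. Theorem 3 shows that computability cannot be removed from the fair model. All three are stated in Section 3.

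**Borrowed ideas.** The plays, and their closure under rearrangement, come from [2]. Traces are generated operationally, in the style of Laird [15]. Our doomed plays adapt Murawski's winning regions [6] and the usability of Bernardi and Hennessy [9]. Quiescent and fair traces, and their relation to games, are familiar from I/O automata [16, 17].

## 2. The language

Types are θ ::= com | exp | var | sem | θ → θ. The *ground* types are com and exp. Their *values* v are skip and the numerals n. Terms are those of the simply typed λ-calculus, together with

    v   op(M)   ifz M N N'   let x = M in N   Y(M)   M ∥ N
    newvar x in M    M := N    !M           mkvar(M,N)
    newsem x in M    grab M    release M    mksem(M,N)

Here op is successor or predecessor. Conditionals, let and declarations are at ground types, and ∥ composes commands. We write M; N for a let whose variable is unused. Up to presentation this is the language of [2, 3].

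Evaluation contexts are

    E ::= [·] | E N | op(E) | ifz E N N' | let x = E in N | E ∥ N | M ∥ E
          | M := E | E := n | !E | grab E | release E

A *redex* is an occurrence, in evaluation position, of a left-hand side below.

- (λx.M)N → M[N/x], and Y(M) → M Y(M).
- let x = v in M → M[v/x], and skip ∥ skip → skip. The rules for op and ifz are the usual ones.
- A declaration of x in M reduces to M[ℓ/x], where ℓ is a fresh location holding 0.
- !ℓ reads the store and ℓ := n writes to it.
- grab ℓ is enabled when ℓ holds 0, and sets it to 1. Dually, release ℓ is enabled when ℓ holds 1, and sets it to 0.
- mkvar(M,N) := n → M n, and !mkvar(M,N) → N.
- grab mksem(M,N) → M, and release mksem(M,N) → N.

Distinct redexes are disjoint, and each persists until it is fired. Only semaphore operations can be disabled.

A reduction sequence is **fair** if no redex remains unfired forever while being enabled infinitely often. A finite sequence is regarded as repeating its last state, so it is fair exactly when it is maximal. This is the usual convention of weak fairness for ordinary statements and strong fairness for semaphores [18].

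For a closed command M, write M⇓_must if every maximal reduction sequence ends in skip. Write M⇓_fair if every fair one does. For closed terms M, N : θ without locations, and • ∈ {must, fair}, define

> M ⊑_• N if KM⇓_• implies KN⇓_• for every closed K : θ → com.

This covers each context C, by taking K = λx.C[x]. Open terms are compared through their λ-closures.

We use the well-known term

    any = newvar b in newvar z in
          (b := 1 ∥ while !b = 0 do z := succ(!z)); !z

Under fair scheduling it terminates and can return any number.

## 3. The models

### 3.1 Plays

The *requests* R are [·] at ground types, ![·] and [·] := n at var, and grab [·] and release [·] at sem.

There are two players, O and P. A play on θ begins with one *name*, the root, which has type θ and is owned by P. There are two kinds of move.

- A *question* q = (x,R) is asked by the player who does not own x. Here x has type θ₁ → … → θ_k → β, with β a base type, and R is a request at β. The question introduces names q.1, …, q.k of types θ₁, …, θ_k, owned by the asker.
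- An *answer* (q,v), with v of the result type of the request, is given by the player who did not ask q.

A question is *pending* from when it is asked until it is answered. A **play** is a finite or infinite sequence of moves in which the root is questioned at most once and these rules hold:

- **Fork.** An answer to q, or a question on q.i, occurs only while q is pending.
- **Wait.** q is answered only when no question on a name q.i is pending.

Plays are taken up to renaming of questions. A play is **complete** if it is finite and has no pending question. The empty play ε is complete. A nonempty play is complete exactly when its first question has been answered, and then it has no proper extension.

Consider a play σ on θ → θ′ with first question q. Each question on q.1 opens a **session**, consisting of that question and the moves that hereditarily refer to it. With the roles of O and P exchanged, a session is a play on θ. Write σ_i for the i-th session, or ε if there is none. The remaining moves form a play on θ′, the *external part* of σ.

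A play β is a **retiming** of α if, under an identification of moves that respects names:

- every O-move of α occurs in β;
- every P-move p of β occurs in α;
- every O-move that precedes such a p in α also precedes it in β.

The retiming is *exact* if α and β have the same moves. If β is an exact retiming of α, then α is an exact retiming of β when the roles are exchanged.

### 3.2 The machine of a term

A state of the machine of a closed term M : θ has a store, a map γ from P-names to terms, and one *thread* for each pending O-question. A thread is a ground term that may contain O-names and holes □_r. Initially γ(root) = M and there are no threads. The transitions are as follows.

- **τ-step.** Fire an enabled redex in a thread.
- **Call.** A thread E[R[x N₁ … N_k]], with x an O-name, asks r = (x,R) and becomes E[□_r]. Set γ(r.i) = N_i.
- **Return.** If the thread of q is a value v, play (q,v) and delete the thread.
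- **O-question.** On any legal q = (x,R), create the thread R[γ(x) q.1 … q.k].
- **O-answer.** On any legal (r,v), replace □_r by v.

Calls and returns count as redexes that are always enabled, so fairness of runs is defined as before. O is under no obligation to move. A state is *quiescent* if it has no enabled redex. The *trace* of a run is its sequence of moves, which is a play by Lemma 1. Define:

- Tr(M), the traces of finite runs;
- Stop(M), the finite traces of runs that are infinite or end in a quiescent state;
- Fair(M), the finite or infinite traces of fair runs.

All three contain ε.

### 3.3 Escapes

A **policy** for a player, from a finite play s, is a function e of the following kind. It receives a finite word c consisting of moves of the other player and passes ⋆. It replies with a finite, possibly empty, block of its own moves. It thereby generates sequences

> s e(ε) c₁ e(c₁) c₂ e(c₁c₂) …

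from which passes are erased. We require that e is defined as long as the rules are kept, and is never the first to break them. The **outcomes** of e are the plays generated by infinite words c₁c₂…. An outcome may be finite.

A policy is **finite** if it replies to a pass with the empty block, otherwise ignores passes, and gives a nonempty reply to only finitely many sequences of moves.

An O-policy **escapes** a set X of plays if each of its outcomes that lies in X is complete.

- A finite play is **must-doomed** for M if it has a prefix from which no finite policy escapes Stop(M).
- A **plan** for M is a partial computable function that sends each finite play s in its domain to an index of a computable policy from s escaping Fair(M). A play is **fair-doomed** for M if no plan is defined on all its finite prefixes.

These conditions concern games played on the traces of M alone.

### 3.4 Closure

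Code plays as elements of ℕ^ℕ, naming questions by their positions and padding finite plays with ⋆. A set X is Σ¹₁ (lightface) if there is a computable tree U of pairs of words of equal length with

> X = {c : ∃w ∀n (c↾n, w↾n) ∈ U}.

We use these standard facts [19, 20].

- The class Σ¹₁ contains the arithmetical sets. It is closed under finite unions and intersections, arithmetical substitution, both number quantifiers, and existential quantification over ℕ^ℕ.
- The element of a Σ¹₁ singleton is hyperarithmetical.
- The Σ¹₁ sets form a basis of the *Gandy–Harrington topology*. This topology satisfies the Baire category theorem, as does each of its open subspaces.

Write cl X for closure in this topology. Thus α ∈ cl X exactly when every Σ¹₁ set containing α meets X.

### 3.5 The theorems

Put B_must(M) = Stop(M) and B_fair(M) = Fair(M). Define

> ⟦M⟧_must = Stop(M) ∪ {plays must-doomed for M},
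>
> ⟦M⟧_fair = cl Fair(M) ∪ {plays fair-doomed for M}.

Call K : θ → com *one-shot* if its traces have at most one session.

**Theorem 1 (full abstraction).** Let • be must or fair, and let M, N : θ be closed. The following are equivalent.

1. M ⊑_• N.
2. KM⇓_• implies KN⇓_• for every one-shot K.
3. ⟦N⟧_• ⊆ ⟦M⟧_•.
4. B_•(N) ⊆ ⟦M⟧_•.

**Theorem 2 (definability and composition).** A set X of plays on θ equals Fair(M) for some closed M if and only if:

- (a) X is nonempty and Σ¹₁;
- (b) X is closed under exact retiming;
- (c) some partial computable function, defined on every finite prefix of every member of X, sends each s in its domain to a computable P-policy from s whose outcomes all lie in X.

Moreover, Fair(FM) consists of the external parts of those σ ∈ Fair(F) whose sessions all lie in Fair(M).

Since Fair(M) determines ⟦M⟧_fair, this describes the fair model without syntax.

**Theorem 3 (the role of computability).**

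- (a) There are ⊑_fair-equivalent terms M₀, N₀ : var → com that have no fair-doomed plays and satisfy Fair(M₀) ≠ Fair(N₀). They become distinguishable when a constant for a certain function χ : ℕ → {0,1} is added. Hence no compositional semantics that determines fair termination in this extension is fully abstract for ICA.
- (b) Add a constant for every function ℕ → ℕ. The fair case of Theorem 1 then holds with cl omitted, and with "doomed" meaning that some finite prefix has no escaping policy at all.

**Example.** Compare

    B = λf. newsem s in (grab s; f (grab s) (release s))
    S = λf. newvar x in f (while !x = 0 do skip) (x := 1)

The play in which f has been called, and has called only its first argument, lies in both Stop(B) and Stop(S). It is not must-doomed for B, because O can call the second argument. It is must-doomed for S, because the loop can monopolise an unfair scheduler whatever O does. So doom separates blocking from spinning.

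In Theorem 1, the implications 1 ⇒ 2 and 3 ⇒ 4 are immediate. Section 5 proves 4 ⇒ 1, and Sections 6 and 7 prove 2 ⇒ 3.

## 4. Three properties of machines

**Lemma 1 (legality).** Every trace of a machine is a play.

*Proof.* The *parent* of a P-question is the O-question in whose thread it was asked. The parent of an O-question on r.i is r. Induction on runs gives three invariants.

- The O-names in the thread of q were introduced by q or its ancestors.
- Each pending P-question has exactly one hole, in evaluation position in its parent's thread. The values of γ contain no holes.
- The parent of a pending question is pending.

For P-questions the third invariant follows from the second. For O-questions it follows because O obeys Fork and Wait.

A call on q.i is therefore made in the thread of q or of a descendant, so q is pending. When the thread of q is a value it has no holes, so q has no pending descendants. In particular no question on q.i is pending. ∎

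**Lemma 2 (retiming).** Suppose a machine has a run with trace α, and β is a retiming of α. Then it has a run with trace β and the same τ-steps in the same order. If the retiming is exact and the first run is fair, so is the second.

*Proof.* Moves do not change the store. P-moves create no redexes, and O-moves destroy none. So each τ-step or P-move of the given run is available once the τ-steps and O-moves before it have been performed.

Play the moves of β in order. Before a P-move p, perform all outstanding τ-steps that preceded p. The O-moves they need have been played, by the definition of retiming. After each move, also perform the next outstanding τ-step if the O-moves before it have been played. If β is finite, perform all remaining τ-steps at the end. Every O-move of α occurs in β, so every τ-step is eventually performed.

In the exact case the two runs leave the same redexes unfired and pass through the same sequence of stores. Fairness is therefore preserved. ∎

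Let F : θ → θ′, and let L = (L₁, L₂, …) be closed terms of type θ. The system F ⋈ L consists of the machine of F and the machines of the L_i, with L_i as partner in the i-th session. Session moves are *hidden*, and the trace of a run is the external part of the trace of F. The redexes of the system are those of its components. Define Stop and Fair for the system as for a machine.

Components interact only through moves. So runs of the components with matching traces can be dovetailed into a run of the system, and every run arises this way. Such a run is fair exactly when all the component runs are fair. Write M^∞ for (M, M, …).

**Lemma 3 (linking).** F ⋈ M^∞ and the machine of FM have the same sets Stop and Fair.

*Proof.* We first flatten states of the system. Take the threads of the external questions and the γ-values of the external names. In them, recursively replace:

- each hidden name x by ⟨γ(x)⟩, with the first argument name of F replaced by ⟨M⟩;
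- the hole of each hidden question r by ⟪thread of r⟫.

The brackets are only marks. The recursion terminates because γ(x) contains only names older than x, and the thread of r contains only holes younger than r. By the invariants of Lemma 1, each hidden thread is inserted exactly once, in evaluation position. Erasing the marks and uniting the stores gives a state of the machine of FM, the *flattening*.

A τ-step or external move of the system induces the same step on the flattening, under the same enabling condition. A hidden move changes only the marks:

> R[⟨L⟩ N₁ … N_k] ↦ ⟪R[L ⟨N₁⟩ … ⟨N_k⟩]⟫, or ⟪v⟫ ↦ v.

Give ⟨ ⟩ weight 2 and ⟪ ⟫ weight 1. Arguments are not in evaluation position. Each hidden move therefore lowers the total weight at evaluation positions of the flattening. Hence there is no infinite sequence of consecutive hidden moves.

Let d be a redex of the flattening. Its *path* consists of the evaluation positions above, at or inside d, together with the numerals of frames [·] := n above d. We need two facts.

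**(i) While d is unfired, the weight on its path does not increase.** Other τ-steps and external moves take place off the path. A hidden question that puts ⟪ ⟫ on the path also removes ⟨ ⟩ from it, since a call has no ∥ between its root and its head.

**(ii) If d is not a redex of a component, some hidden move that lowers this weight is enabled.** In this case the path carries a mark ⟨ ⟩ or a subterm ⟪v⟫. Take the first one in evaluation order, which proceeds from the outside in and treats the right side of an assignment before the left. A subterm ⟪v⟫ is an enabled return. A mark ⟨ ⟩ is, by typing, the head of a call. No thread boundary separates it from its arguments and request, because threads have ground type. So the call is enabled.

By (ii), quiescent states flatten to quiescent states. Infinite runs flatten to infinite runs.

Now take a fair run of the system, and a redex d of its flattening that is never fired. By (i), the weight on its path is eventually constant. By (ii) and fairness, d is eventually a redex of a component. It is therefore enabled only finitely often. Thus fair runs flatten to fair runs.

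Conversely, lift a run of FM by playing hidden moves until none is enabled, before each step and at the end. By (ii), each step can then be matched. No hidden move waits forever, and all other redexes are redexes of the flattening. The lift thus preserves quiescence, infinity and fairness. ∎

This also proves the last sentence of Theorem 2.

## 5. Soundness

Fix K : θ → com and a computable sequence L. Start K ⋈ L with its only external O-move. A run *succeeds* if K answers that move, at which point all sessions are complete and no threads remain.

Say that L *passes* if every maximal run succeeds (must case), or every fair run succeeds (fair case). By Lemma 3, KM⇓_• holds exactly when M^∞ passes.

Removing the i-th machine leaves a **tester** T. It plays O on θ and accepts every legal P-move. Its traces are the i-th sessions. Write T ⋈ M for the system with M in the vacant place, and say that M *passes* T if the resulting sequence passes.

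**Lemma 4 (simulation).** From a machine or tester, and a finite run of it with trace s, one can compute a computable policy from s whose outcomes are all traces of its fair runs.

*Proof.* Continue the run by simulation. At each round, feed in the other player's move, if any. Then fire the oldest enabled redex, if any, and output it if it is a visible move. Whenever an enabled redex is passed over, an older one is fired, and this can happen only finitely often. ∎

**Lemma 5.** If M passes T, then no finite trace of T is must-doomed for M (must case), and no trace of T is fair-doomed for M (fair case).

*Proof. Must case.* The system T ⋈ M is finitely branching, once the choice of fresh locations is fixed. By König's lemma it has finitely many runs. Traces of T are closed under prefixes, so it suffices to find a finite escape from each finite trace s of T.

Fix a state of T after s. Initially, and after feeding in each P-move, proceed as follows. If the current play is in Tr(M), run T until it is quiescent and reply with the O-moves it emits. Otherwise reply with the empty block.

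Each of these simulations terminates, since it extends a run of T ⋈ M. The policy is finite, since T and M have finitely many common traces. Suppose an outcome t lies in Stop(M). Then T is quiescent after t, and we obtain a maximal run of T ⋈ M. This run succeeds, so t is complete.

*Fair case.* Given s, search for a finite run of T with trace s and apply Lemma 4. An outcome in Fair(M) gives a fair run of T ⋈ M, so it is complete. This is a plan defined on all finite traces of T. ∎

For the rest of this section assume B_•(N) ⊆ ⟦M⟧_•.

**Lemma 6 (one copy).** If M passes T, so does N. In the must case, moreover, every common finite trace of T and N lies in Tr(M).

*Proof. Fair case.* Let X be the set of traces of unsuccessful fair runs of T. It is Σ¹₁ and disjoint from Fair(M), hence disjoint from cl Fair(M). By Lemma 5 it contains no doomed play. So it is disjoint from Fair(N), and N passes.

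*Must case.* By Lemma 5 and the assumption,

> (∗) every trace of T that lies in Stop(N) lies in Stop(M).

Let s be a common finite trace of T and N. After s, let N take τ-steps for as long as possible. If they come to an end, let it play its finitely many available P-moves. Either way, some extension of s by P-moves lies in Stop(N). This extension is a trace of T, so (∗) gives s ∈ Tr(M).

Now take a maximal run of T ⋈ N, and let α be the trace of N. Its finite prefixes are common traces of T and M, of which there are finitely many. Thus α is finite and lies in Tr(M). Consequently T cannot run forever after α without further P-moves, for otherwise T ⋈ M would have an infinite run.

Suppose N takes infinitely many steps. Let T continue to quiescence, emitting O-moves u. By Lemma 2, N has an infinite run with trace αu. So αu is incomplete and lies in Stop(N). By (∗) it lies in Stop(M), which gives an unsuccessful maximal run of T ⋈ M. This is a contradiction.

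So the run is finite and both sides end quiescent. By (∗), α ∈ Stop(M). Hence the same run of T is part of a maximal run of T ⋈ M, and it succeeds. ∎

**Proof of 4 ⇒ 1 in Theorem 1.** Suppose M^∞ passes. By Lemma 6 and induction, so does every sequence obtained by replacing finitely many entries by N. Let T_{i,n} be the tester for session i in which the other sessions j are served by N for j ≤ n and by M for j > n. Then M passes every T_{i,n}.

*Must case.* Let b bound the number of sessions in runs of K ⋈ M^∞. Take a finite run of K ⋈ N^∞ in which K has trace σ with n sessions. Each σ_i is a common trace of T_{i,n} and N, so it lies in Tr(M) by Lemma 6. Thus σ also occurs in a run of K ⋈ M^∞, and n ≤ b.

So K ⋈ N^∞ only ever uses its first b copies of N. It has the same runs as the system with b entries N followed by M's, which passes.

*Fair case.* Here there need be no such bound. Suppose N^∞ does not pass. Then

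> Y = {σ ∈ Fair(K) : σ is incomplete and σ_i ∈ Fair(N) for all i}

is a nonempty Σ¹₁ set.

Fix i. Given s, search for n and a finite run of T_{i,n} with trace s, and apply Lemma 4. As in Lemma 5, this is a plan for M. For σ ∈ Y it is defined on all finite prefixes of σ_i, because a finite run involves finitely many sessions. So σ_i is not doomed, and the assumption gives

> σ_i ∈ cl Fair(M) for all σ ∈ Y.

Let G_i = {σ ∈ Y : σ_i ∈ Fair(M)}. This set is Σ¹₁, hence open. It is also dense in Y. Indeed, let Z ⊆ Y be nonempty and Σ¹₁. Then {σ_i : σ ∈ Z} is a Σ¹₁ set containing a point of cl Fair(M), so it meets Fair(M). Thus Z meets G_i.

By the Baire category theorem, some σ lies in every G_i. This gives an unsuccessful fair run of K ⋈ M^∞, a contradiction. ∎

## 6. Programming a player

To build contexts, we let one central program, the *driver*, control every move of a term. The difficulty is that unboundedly many threads share finitely many semaphores and cannot store procedures. They must also avoid busy waiting, which would destroy must-termination.

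The driver D keeps a *log*, a finite play coded as a number, which starts with the first question. Moves are coded by positive numbers and refer to questions by their log positions.

There are shared variables `box` and `msg`, initially 0. The semaphore `free` is initially released. The semaphores `ready`, `taken`, `ack`, `go1` and `go2` are initially grabbed. The driver accesses these only through four primitives.

    peek    = !box
    await   = grab ready; release ready
    accept  = grab ready; append !box to the log, at position j;
              box := 0; msg := j; release taken; grab ack; release free
    send(m) = let n = number of O-questions pending in the log in
              append m to the log, at position j; msg := (m,j);
              repeat n times (release go1; grab ack);
              repeat n times (release go2; grab ack)

We require that D sends only P-moves that are legal after the log, and halts if it answers the first question. Helper threads communicate with it as follows.

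    post(m) = grab free; box := m; release ready; grab taken;
              let j = !msg in (release ack; j)
    listen  = grab go1; let u = !msg in
              (release ack; grab go2; release ack; u)

Write obj(R ↦ A_R) for the term of base type that responds to request R by running A_R. At var and sem it uses mkvar and mksem. Write result(z) for !z or skip, according to type. Let ȳ stand for y₁ … y_k.

    proxy(x)     = λȳ. obj(R ↦ let j = post((x,R)) in
                               newvar z in (serve(j,ȳ,z); result(z)))

    serve(j,ȳ,z) = let (m,h) = listen in
                   if m is an answer (j,v) then z := v
                   else if m is a question (j.i,R)
                        then (ask(y_i,R,h) ∥ serve(j,ȳ,z))
                   else serve(j,ȳ,z)

    ask(y,R,h)   = let v = R[y proxy(h.1) … proxy(h.l)] in
                   (post((h,v)); skip)

    Q_D          = λȳ. obj(R ↦ declare the shared objects and z in
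                               ((serve(1,ȳ,z) ∥ D); result(z)))

The recursion in `serve` uses Y. The mutual references between `proxy` and `ask` descend to smaller types. So Q_D is an ICA term.

**Lemma 7 (drivers).** The following hold for runs of Q_D.

- (a) O-moves are played before they are logged, and P-moves are logged before they are played. The log is a play. Any O-move that has been played but not logged is legal after the log.
- (b) If D takes finitely many steps and finitely many moves are played, the run is finite.
- (c) In a fair run, every logged move is played. The driver can block forever only in `await` or `accept`, and only with `box` empty. If no message stays in `box` forever, every played move is logged.
- (d) Consider an execution of D in which O-moves arrive one at a time, each being accepted before the next send. It is realised by a fair run of Q_D whose trace is the log.

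*Proof.* Each O-move m after the first causes exactly one helper to execute post(m). The semaphore `free` admits one poster at a time. That poster continues only after `accept` has logged m and returned its position.

Between driver primitives, each O-question pending in the log has exactly one `serve` loop at, or on its way to, `grab go1`. There are no other listeners.

To see that `send` preserves this invariant, note that it is a two-phase barrier. Its n signals on `go1` reach n different listeners, because a listener that takes one then waits at `go2`. Likewise its n signals on `go2` reach different listeners. So each listener reads the message exactly once.

The listener to which the message refers makes the move. For a question, it starts `ask`. For an answer, it sets z and leaves its loop. By Wait in the log, the `ask` threads beside it have all had their answers accepted. They therefore terminate, and the thread returns.

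This proves the timing claims of (a). For legality, let m be played but not logged.

- Suppose m is a question on q.i. Then q has been logged. Since m is unlogged it has not been answered, so by Wait q has not been answered either.
- Suppose m answers q. Every logged question on a name q.i was played before m, by Fork, and answered before m, by Wait. That answer was logged before it was played.

In both cases m is legal after the log.

For (b), every iteration of a helper loop consumes a signal from the driver.

For (c), the handshakes above all finish in a fair run. This gives the first two claims. If a poster waits forever at `grab free`, then by fairness `free` is eventually never released. The message of its holder then stays in `box` forever.

For (d), let the helpers run until they all block after each arrival and each driver primitive. ∎

By (a), the trace is a retiming of the log. With the roles exchanged, the log is a retiming of the trace.

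**Lemma 8 (tracking).** Let X be a Σ¹₁ set of plays. Let r be a partial computable function sending finite plays t to computable P-policies from t. Suppose r is defined on all one-move plays and all nonempty finite prefixes of members of X. Then there is a closed term Q such that:

- X ⊆ Fair(Q);
- every nonempty member of Fair(Q) is an exact retiming of a member of X or of an outcome of some r(t).

*Proof.* Let U be a computable tree projecting to X. Besides its log t, the driver keeps words c and w of equal length. Initially c is the first move and w is one number chosen by `any`.

*Tracking phase.* Using `any`, choose a move or pass m and numbers k and n. Interpret t⋆ as t. Check that:

- tm is a play and (cm, wk) ∈ U;
- the computation of r(tm) halts within n steps;
- `peek` returns m if m is an O-move, and 0 otherwise.

If all checks succeed, accept m, send m, or do nothing, according as m is an O-move, a P-move or a pass. Then extend c and w and repeat. If a check fails, enter the escape phase.

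*Escape phase.* The policy r(t) is defined, by the earlier checks. Play it. After sending each block, peek. If there is a message, accept it and give it to the policy. Otherwise give the policy ⋆.

In either phase, halt when the log is complete. Let Q = Q_D.

In a fair run no message stays in `box` forever. While the driver runs, it peeks in every round. Once it has halted there is no unlogged move, by Lemma 7(a). So by Lemma 7(c) the trace is an exact retiming of the log.

If tracking lasts forever, then (c,w) describes a branch of U and the log lies in X. Otherwise the log is an outcome of some r(t). This includes the case where tracking ends at a complete t, which is the only outcome of r(t).

Conversely, given a nonempty α ∈ X, make the choices follow a branch of U above α, with sufficiently large time bounds. Lemma 7(d) gives α ∈ Fair(Q). ∎

## 7. Completeness

The implication 2 ⇒ 3 of Theorem 1 follows from this proposition.

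**Proposition 9.** If α ∉ ⟦M⟧_•, with α finite in the must case, there is a one-shot K such that KM⇓_• holds, and KN⇓_• fails whenever α ∈ ⟦N⟧_•.

Write q for the first question on θ → com. We describe the driver of K through its single session t, with roles as in θ. So it *sends O-moves and accepts P-moves*.

### The must case

Here α ∉ Stop(M), and each prefix t of α has a finite escape e_t. These finite data define the following driver.

1. While t is a proper prefix of α, let m be the next move of α. If m is an O-move, send it. If m is a P-move and `peek` returns m, accept it. Otherwise go to step 3.
2. Now t = α. If α is complete, halt without answering q. Otherwise execute `await` and go to step 3.
3. Play e_t from the current t. After each block, answer q and halt if the session is complete. Otherwise execute `accept` and continue.

Let K = Q_D. We show that every maximal run of K ⋈ M^∞ succeeds.

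*The run is finite.* Suppose not. The driver sends finitely many moves, and each further iteration of step 3 consumes a P-move. If M took finitely many τ-steps, it would make finitely many P-moves, and the run would be finite by Lemma 7(b). So M takes infinitely many τ-steps.

Let t be the log on entry to step 3, or the final log if step 3 is never reached. Let p₁, p₂, … be the moves accepted in step 3. For a suitable n ≥ 0, the play

> t′ = t e_t(ε) p₁ e_t(p₁) … p_n e_t(p₁…p_n)

contains every O-move ever logged. It is an outcome of e_t. By Lemma 7(a) it is a retiming of the trace of M. By Lemma 2, M has an infinite run with trace t′. So t′ is incomplete and lies in Stop(M), contradicting the choice of e_t.

*The run succeeds.* Being finite and maximal, the run is fair. If it is unsuccessful, the driver has halted in step 2, or is blocked in step 2 or step 3. By Lemma 7(a) and (c), the log is then an exact retiming of the trace of M. By Lemma 2, the log lies in Stop(M). But the log is either α or an incomplete outcome of some e_t. Both are impossible.

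Thus KM⇓_must.

By Lemma 7(d), K has a run with session α that ends quiescent and unsuccessful in step 2. If α ∈ Stop(N), this gives an unsuccessful maximal run of K ⋈ N^∞. If α is must-doomed for N, then N does not pass the tester given by K, by Lemma 5. In both cases KN⇓_must fails.

### The fair case

There is a Σ¹₁ set X that contains α and is disjoint from Fair(M). There is also a plan r for M defined on all finite prefixes of α. Intersecting X with an arithmetical set, we may assume that r is defined on all finite prefixes of all members of X.

Let r′(qt) be the policy that follows r(t) in the session, and answers q as soon as the session is complete. Apply Lemma 8 to {qβ : β ∈ X} and r′. This gives a one-shot term K.

Suppose K ⋈ M^∞ has an unsuccessful fair run, with session δ ∈ Fair(M). Then qδ is an exact retiming of some qβ, where β is either a member of X or an incomplete outcome of some r(t). Exchanging roles, β is an exact retiming of δ. By Lemma 2, β ∈ Fair(M). This contradicts the choice of X or of r. Thus KM⇓_fair.

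If α ∈ cl Fair(N), then X contains some β ∈ Fair(N). Since qβ ∈ Fair(K), the system K ⋈ N^∞ has an unsuccessful fair run. If α is fair-doomed for N, then N does not pass, by Lemma 5, since qα ∈ Fair(K). In both cases KN⇓_fair fails.

This proves Proposition 9 and Theorem 1. ∎

## 8. Definability and computability

**Proof of Theorem 2.** The set Fair(M) contains ε. It is Σ¹₁, because being a fair run with a given trace is an arithmetical condition. It satisfies (b) by Lemma 2. For (c), search for a finite run with trace s and apply Lemma 4.

Conversely, let X satisfy (a)–(c), with witness r. The outcomes of r(ε) include ε and an extension of every one-move play. So ε ∈ X, and r is defined on all one-move plays. Lemma 8 gives Q with X ⊆ Fair(Q). By (b) and (c), its second conclusion gives Fair(Q) ⊆ X.

The formula for application was proved in Lemma 3. ∎

**Proof of Theorem 3(a).** Let H be the set of pairs (e,u) such that the e-th primitive recursive tree is well-founded below u. This set is Π¹₁-complete, hence not hyperarithmetical [19]. It is the least fixed point of a monotone arithmetical operator.

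Let χ be its characteristic function. A set equals H exactly when it is contained in H and closed under the operator, so {χ} is Π¹₁. It is not Σ¹₁, since χ is not hyperarithmetical. Choose a computable tree U projecting to {0,1}^ℕ ∖ {χ}.

Given x : var, the term N₀ proceeds in rounds. In each round it may choose to stop. Otherwise it chooses a bit, writes it to x, reads x, and stops if the result is 0.

The term M₀ does the same, but also chooses a number by `any` with each bit. It checks that the bits and numbers so far form a node of U. At the first failure it chooses k, and continues like N₀ for at most k further rounds.

The two terms have the same finite fair traces. The infinite fair traces of M₀ are exactly those of N₀ whose stream of written bits differs from χ. Neither term has a doomed play: from any finite play, O escapes by answering every P-question and giving 0 to every read.

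Let α be an infinite fair trace of N₀, and let Z be a Σ¹₁ set containing it. The bit streams of the infinite plays in Z ∩ Fair(N₀) form a nonempty Σ¹₁ set. This set cannot be {χ}, so Z meets Fair(M₀). Therefore

> Fair(M₀) ⊊ Fair(N₀) ⊆ cl Fair(M₀).

By Theorem 1, the terms are equivalent.

With a constant for χ, use mkvar to supply a variable whose reads return 1 while the bits written agree with χ, and 0 afterwards. Applied to this variable, M₀ terminates fairly and N₀ does not. A compositional semantics that determines fair termination must therefore separate them. ∎

**Proof of Theorem 3(b).** In Sections 3–7, replace "computable" by "arbitrary" and Σ¹₁ by "analytic". The construction of Lemma 8 is still available, because U, r and the policies can be coded by constants.

Singletons are analytic, so cl is the identity. In the soundness proof this gives G_i = Y, and the Baire category step is unnecessary. A plan along α now exists exactly when every finite prefix of α has an escape. All other steps are unchanged. ∎

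## 9. Scope

As in [2], the language includes mkvar and mksem. Strong fairness of semaphores is used in Lemma 7(c), and the fair theorem is not claimed for semaphores that may starve a waiting thread. The copying in Theorem 1 is repeated invocation of a term, which is the copying that program contexts can perform. Theorem 2 answers the analogue, for fair traces of programs, of the axiomatisation question in [1]. It does not classify stopping configurations of event structures up to rigid image.
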